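\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{\bf A short proof of the categorification theorem for tensor
products of representations of quantum $sl(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
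\newcommand{\la}{\lambda}
\newcommand{\hM}{\hat M}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Uq}{U_q(\mathfrak{sl}_2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gmod}{\operatorname{gmod-}\!}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frenkel, Khovanov and Stroppel that
graded categories of Harish-Chandra bimodules for $\gl_n$ categorify the
tensor products of finite dimensional irreducible $\Uq$-modules. Soergel's
functor turns the relevant translates of a Verma module into truncated
polynomial rings in one variable, and this forces all grading shifts in their
Verma flags. The shifts are those prescribed by the comultiplication. We
obtain an explicit isomorphism, defined over $\Z[q,q^{-1}]$, without checking
any relation of the quantum group.
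\end{abstract}

\tableofcontents

\section*{Introduction}
Bernstein, Frenkel and Khovanov showed in \cite{BFK} that a sum of singular
blocks of $\cO(\gl_n)$ categorifies the $n$-th tensor power of the natural
$\mathfrak{sl}_2$-module. For Grothendieck groups their argument is very
short: one applies two projective functors to a Verma module, reads off the
Verma flags, and recognises the comultiplication. Frenkel, Khovanov and
Stroppel extended the result to the quantum group and to all tensor products
\[
V_\bd=V_{d_1}\otimes\cdots\otimes V_{d_r},\qquad d_1+\cdots+d_r=n,
\]
of irreducible modules. They introduced graded versions $\cA_i^\mu$ of certain
categories of Harish-Chandra bimodules, with exact functors $\bE$, $\bF$,
$\bK$. Their Categorification Theorem \cite[Theorem 4.1]{FKS} identifies the
Grothendieck group of $\bigoplus_i\cA_i^\mu$ with $V_\bd$.

The proof in \cite{FKS} is much less direct than the one in \cite{BFK}. The
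composites $\bE\bF$ and $\bF\bE$ are decomposed into indecomposable functors,
using the classification of projective functors from \cite{BG} and a
calculation in the Hecke algebra, and the gradings of the summands are then
compared. A separate ungraded computation with Harish-Chandra bimodules
identifies the resulting module. The later treatment in
\cite[Theorem 45]{FSS} gives an explicit isomorphism, but starts from the
action on the graded category $\cO$ and from the identification of its simple
objects with the dual canonical basis. The far more general results of
\cite{We} and \cite{SS} reach the graded Lie theoretic categories through
diagram algebras and the uniqueness of Koszul gradings.

Our aim is to show that the direct argument of \cite{BFK} already proves the
full theorem. The missing information consists of the grading shifts in the
Verma flag of $\bE M$ and $\bF M$, for a graded Verma module $M$. Soergel's
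functor $\V$ is exact and sends every Verma module to a line. It sends $\bE M$
and $\bF M$ to graded modules of the form
\[
\C[y]/(y^m)\,\langle 1-m\rangle,\qquad \deg y=2 .
\]
Such a module has only one composition series. Hence the shifts are
$m-1,m-3,\dots,1-m$, from the bottom of the flag to the top. In $\cA_i^\mu$
certain consecutive terms of the flag become isomorphic, and their shifts add
up to the quantum numbers which describe $V_\bd$.

Sections~\ref{sec:quantum} and~\ref{sec:O} set up the two sides of the theorem.
The shifts are found in Section~\ref{sec:flags}, and the theorem is deduced in
Section~\ref{sec:main}. We quote only textbook facts and the theorems of
Soergel which are needed to construct $\bE$ and $\bF$ as graded lifts. The
composites $\bE\bF$ and $\bF\bE$ do not occur in the proof. Neither do the
classification of projective functors, Hecke algebras, Kazhdan-Lusztig theory
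or Koszulity. The classification enters only in a supplement
(Section~\ref{sec:relations}), where the isomorphisms of functors that precede
the theorem in \cite{FKS} are derived from it.

Several ingredients are due to others. Graded Verma flags of translated Verma
modules are known in many forms: see \cite{St} for a single wall,
\cite[Section 4.1]{MS} and \cite{Ma} for descriptions by Kazhdan-Lusztig
combinatorics, and \cite{Wi}, \cite{We} for the analogues for singular Soergel
bimodules and diagram algebras. The endomorphism $y$ is the ``dot'' of
\cite{CR} and \cite{La}. We follow \cite[Lemma 44]{FSS} in treating
$\cA_i^\mu$ as a Serre quotient, and \cite{FKS}, \cite{FSS} in using the images
of Verma modules as a basis. For $r=1$ our computation reduces to the count of
graded dimensions in \cite[Theorem 6.2]{FKS}. The step which we have not found
in the literature is Lemma~\ref{lem:key}, which extracts the individual shifts
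from the action of $y$.

\section{Quantum $\mathfrak{sl}_2$ and its tensor product representations}
\label{sec:quantum}

\subsection{Definitions and conventions}
We use the conventions of \cite{FKS}. The $\C(q)$-algebra $\Uq$ has generators
$E$, $F$, $K^{\pm1}$, subject to $KE=q^2EK$, $KF=q^{-2}FK$ and
$EF-FE=(K-K^{-1})/(q-q^{-1})$. It acts on tensor products through
\[
\triangle(E)=1\otimes E+E\otimes K^{-1},\quad
\triangle(F)=K\otimes F+F\otimes1,\quad
\triangle(K)=K\otimes K .
\]
Put $[m]=\sum_{p=1}^m q^{m+1-2p}$ for $m\geq0$. The irreducible module $V_d$
has a basis $v^0,\dots,v^d$ with
\[
Ev^b=[d-b]\,v^{b+1},\qquad Fv^b=[b]\,v^{b-1},\qquad Kv^b=q^{2b-d}v^b .
\]

\subsection{A rescaled basis of $V_\bd$}
Fix a composition $\bd=(d_1,\dots,d_r)$ of $n$. For $\bb=(b_1,\dots,b_r)$ with
$0\leq b_k\leq d_k$ put $z_k=d_k-b_k$. We write $|\bb|=\sum_k b_k$ and
$b_{<k}=\sum_{l<k}b_l$, and similarly $b_{>k}$, $z_{<k}$, $z_{>k}$. Unit
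vectors are denoted by $\eps_k$. The vectors
\[
u_\bb=q^{c(\bb)}\,v^{b_1}\otimes\cdots\otimes v^{b_r},\qquad
c(\bb)=\sum_{k<l}z_kb_l,
\]
form a basis of $V_\bd$.

\begin{lemma}\label{lem:V}
We have $Ku_\bb=q^{2|\bb|-n}u_\bb$ and
\[
Eu_\bb=\sum_{k=1}^r q^{z_{>k}-z_{<k}}[z_k]\,u_{\bb+\eps_k},\qquad
Fu_\bb=\sum_{k=1}^r q^{b_{<k}-b_{>k}}[b_k]\,u_{\bb-\eps_k},
\]
where terms containing the factor $[0]$ are omitted.
\end{lemma}

\begin{proof}
Before rescaling, the comultiplication gives the coefficients
$q^{z_{>k}-b_{>k}}[z_k]$ for $E$ and $q^{b_{<k}-z_{<k}}[b_k]$ for $F$. Raising
$b_k$ by one raises $c(\bb)$ by $z_{<k}-b_{>k}$. So the rescaling subtracts
this number from the first exponent and adds it to the second. The formula for
$K$ is clear.
\end{proof}

\section{The graded category $\cO$ and the functors $\bE$, $\bF$, $\bK$}
\label{sec:O}

\subsection{Preliminaries on category $\cO$}
Let $\cO$ be the Bernstein-Gelfand-Gelfand category of $\gl_n$, with positive
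roots $\eps_j-\eps_k$ for $j<k$ and half-sum $\rho$. The Weyl group $W=S_n$,
with simple reflections $s_j$, permutes the entries of $\ba\in\Z^n$. Let
$M(\ba)$ be the Verma module of highest weight $\ba-\rho$, with simple
quotient $L(\ba)$ and projective cover $P(\ba)$. We write $\ba>\ba'$ if
$\ba-\ba'$ is a non-empty sum of positive roots. For weakly decreasing
$\la\in\Z^n$, let $W_\la$ be its stabiliser, $\la^-$ its weakly increasing
rearrangement, and ${}_\la\cO$ the block containing $M(\la)$. We need three
standard facts.

\begin{enumerate}
\item[(O1)] The composition factors of $M(\ba)\in{}_\la\cO$ are $L(\ba)$, once,
and some $L(\ba')$ with $\ba'<\ba$. The multiplicity of $L(\la^-)$ is one. The
kernel of $P(\ba)\to M(\ba)$ is the sum of the images of all maps
$P(\ba')\to P(\ba)$ with $\ba'>\ba$. (See \cite[3.10, 3.11, 4.10]{Hu}.)

\item[(O2)] If $N$ has a Verma flag and $\ba-\rho$ is a maximal weight of $N$,
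there is an embedding $M(\ba)\to N$ whose cokernel has a Verma flag. (See
\cite[3.7]{Hu}.)

\item[(O3)] Let $W_\nu\subseteq W_\la$. The translation functors
$T_\la^\nu:{}_\la\cO\to{}_\nu\cO$ and $T_\nu^\la$ are biadjoint, and each is a
direct summand of tensoring with a finite dimensional module. For $w\in W$ we
have $T_\nu^\la M(w\nu)\cong M(w\la)$, and $T_\la^\nu M(w\la)$ has a Verma flag
with subquotients $M(ww'\nu)$, one for each $w'\in W_\la/W_\nu$. (See
\cite[4.12, 4.13]{Ja1}.)
\end{enumerate}

For $0\leq i\leq n$ put $\omega_i=(1^i,0^{n-i})$. Its orbit $\Lambda_i$ is the
set of $\{0,1\}$-sequences of length $n$ with $i$ ones. For $i<n$ put
$\nu_i=(2^i,1,0^{n-i-1})$ and
\[
\cE_i=T_{\nu_i}^{\omega_{i+1}}T_{\omega_i}^{\nu_i},\qquad
\cF_{i+1}=T_{\nu_i}^{\omega_i}T_{\omega_{i+1}}^{\nu_i}.
\]
These functors are exact and biadjoint, so they preserve projectives. Let
$\ba\in\Lambda_i$. By (O3), translating $M(\ba)$ to $\nu_i$ produces the
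$M(2\ba+\eps_j)$ with $a_j=0$, and translating it to $\nu_{i-1}$ produces the
$M(2\ba-\eps_j)$ with $a_j=1$. After the second translation we get Verma flags
with the following subquotients, each occurring once:
\begin{equation}\label{eq:flags}
\begin{aligned}
\cE_iM(\ba):&\quad M(\ba+\eps_j)\ \text{ for all $j$ with } a_j=0,\\
\cF_iM(\ba):&\quad M(\ba-\eps_j)\ \text{ for all $j$ with } a_j=1 .
\end{aligned}
\end{equation}

\subsection{Soergel's functor and the grading}
Let $C$ be the quotient of $\C[x_1,\dots,x_n]$ by the ideal generated by the
symmetric polynomials without constant term, graded by $\deg x_j=2$. Let
$C^\la$ be its subalgebra of $W_\la$-invariants. The construction of
\cite{FKS} is based on the following results; see \cite[Endomorphismensatz,
Struktursatz]{So1}, \cite[Theorem 12, Proposition 6]{So2} and \cite{BGS}.

\begin{enumerate}
\item[(S1)] We have $\End(P(\la^-))\cong C^\la$. The exact functor
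$\V=\Hom(P(\la^-),\bullet)$ from ${}_\la\cO$ to $C^\la$-modules is fully
faithful on projectives, and each $\V P(\ba)$ admits a grading as a
$C^\la$-module.

\item[(S2)] For $W_\nu\subseteq W_\la$ there are isomorphisms of functors
$\V T_\la^\nu\cong C^\nu\otimes_{C^\la}\V(\bullet)$ and
$\V T_\nu^\la\cong\operatorname{Res}^{C^\nu}_{C^\la}\V$.
\end{enumerate}

Write $C^i=C^{\omega_i}$ and $C^{i,i+1}=C^{\nu_i}$. Let
$P_i=\bigoplus_{\ba\in\Lambda_i}P(\ba)$. Choose a grading on each $\V P(\ba)$,
for instance the one in \cite{FKS}, and put
\[
X_i=\V P_i,\qquad A_i=\End_{C^i}(X_i).
\]
Then $A_i$ is a finite dimensional graded algebra, and the projections onto the
summands of $X_i$ are idempotents $e_\ba$ of degree zero. By (S1), the functor
$\Hom(P_i,\bullet)$ identifies ${}_{\omega_i}\cO$ with the category of finite
dimensional right $A_i$-modules, and $P(\ba)$ with $e_\ba A_i$. The graded
version of the block is the category $\gmod A_i$ of finite dimensional graded
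right $A_i$-modules.

Shifts are defined by $(M\langle k\rangle)_j=M_{j-k}$, and $q$ acts on
Grothendieck groups by $q[M]=[M\langle1\rangle]$. The symbol $\Hom$ always
denotes all module homomorphisms. For finite dimensional graded modules this
is a graded vector space. In particular, \emph{if it is one-dimensional, then
its elements are homogeneous}.

\subsection{The functors}
The functors of \cite[Section 3.5]{FKS} are given on $M\in\gmod A_i$ by
\begin{align*}
\bE M&=M\otimes_{A_i}\Hom_{C^{i+1}}\big(X_{i+1},\,
C^{i,i+1}\otimes_{C^i}X_i\langle 1-(n-i)\rangle\big),\\
\bF M&=M\otimes_{A_i}\Hom_{C^{i-1}}\big(X_{i-1},\,
C^{i-1,i}\otimes_{C^i}X_i\langle 1-i\rangle\big),\\
\bK M&=M\langle 2i-n\rangle,
\end{align*}
with $\bE M=0$ for $i=n$ and $\bF M=0$ for $i=0$. By (S1) and (S2), the two
bimodules are $\Hom(P_{i+1},\cE_iP_i)$ and $\Hom(P_{i-1},\cF_iP_i)$. Hence
$\bE$ and $\bF$ become $\cE_i$ and $\cF_i$ when the grading is forgotten, and
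so they are exact.

We also need a graded form of $\V$. For $M\in\gmod A_i$ put
$\V M=M\otimes_{A_i}X_i$. The summand $\V P(\omega_i^-)$ of $X_i$ is isomorphic
to $C^i\langle k\rangle$ for some $k$. If $t$ is its idempotent, then
$X_i\cong A_it\langle k\rangle$, and so $\V M\cong Mt\langle k\rangle$. This
shows that we have lifted Soergel's functor. It also shows that the evaluation
map $\V\Hom_{C^i}(X_i,Y)\to Y$ is an isomorphism for every graded $C^i$-module
$Y$. Applying this to the two bimodules gives
\begin{equation}\label{eq:VE}
\begin{aligned}
\V\bE M&\cong C^{i,i+1}\otimes_{C^i}\V M\,\langle 1-(n-i)\rangle,\\
\V\bF M&\cong C^{i-1,i}\otimes_{C^i}\V M\,\langle 1-i\rangle .
\end{aligned}
\end{equation}
The commutative algebra $C^{i,i+1}$ acts on the first bimodule by
multiplication, and hence on $\bE M$ by module endomorphisms. In the same way
$C^{i-1,i}$ acts on $\bF M$. The isomorphisms \eqref{eq:VE} respect these
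actions, because evaluation is natural in $Y$.

\section{Graded Verma flags}
\label{sec:flags}

By (O1), the Verma module $M(\ba)$ is the quotient of $e_\ba A_i$ by the graded
submodule $\sum_{\ba'>\ba}e_\ba A_ie_{\ba'}A_i$, and $\V M(\ba)$ is
one-dimensional. Let $\hM(\ba)$ be this graded module, shifted so that
\begin{equation}\label{eq:norm}
\V\hM(\ba)=\C\quad\text{is concentrated in degree zero.}
\end{equation}
With this normalisation the shifts in a Verma flag can be read off after
applying $\V$.

\begin{lemma}\label{lem:key}
Let $N\in\gmod A_i$, and let $y$ be an endomorphism of $N$ of degree two.
Assume that
\begin{enumerate}[(i)]
\item the ungraded module $N$ has a Verma flag with subquotients
$M(\ba_1),\dots,M(\ba_m)$, in some order, where $\ba_1>\dots>\ba_m$;
\item the $\C[y]$-module $\V N$ is generated by one vector of degree $s$.
\end{enumerate}
Then $[N]=\sum_{p=1}^m q^{s+2(m-p)}[\hM(\ba_p)]$.
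\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By (i) and the exactness
of $\V$ we have $\dim\V N=m$. So (ii) gives
$\V N\cong\C[y]/(y^m)\langle s\rangle$.

The weight $\ba_1-\rho$ is maximal in $N$ and has multiplicity one. By (O2),
the space $\Hom(\hM(\ba_1),N)$ is therefore spanned by a single injective map
$\varphi$, which must be homogeneous. The map $y\varphi$ lies in the same line
and has higher degree, so $y\varphi=0$. Thus the image of $\V\varphi$ is the
kernel of $y$ on $\V N$, which lies in degree $s+2(m-1)$. By \eqref{eq:norm}
this is the degree of $\varphi$, and hence
\[
[N]=q^{s+2(m-1)}[\hM(\ba_1)]+[\operatorname{coker}\varphi].
\]
Since $y\varphi=0$, the endomorphism $y$ descends to
$\operatorname{coker}\varphi$. This module satisfies (i) for
$\ba_2,\dots,\ba_m$ by (O2), and it satisfies (ii) with the same $s$.
\end{proof}

\begin{prop}\label{prop:flags}
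Let $\ba\in\Lambda_i$ have its zeros at the positions $j_1<\dots<j_{n-i}$ and
its ones at the positions $h_1>\dots>h_i$. Then
\begin{align}
[\bE\hM(\ba)]&=\sum_{p=1}^{n-i}q^{n-i+1-2p}\,[\hM(\ba+\eps_{j_p})],
\label{eq:E}\\
[\bF\hM(\ba)]&=\sum_{p=1}^{i}q^{i+1-2p}\,[\hM(\ba-\eps_{h_p})].
\label{eq:F}
\end{align}
\end{prop}

\begin{proof}
Let $i<n$. We apply Lemma~\ref{lem:key} to $N=\bE\hM(\ba)$, with $m=n-i$ and
with $y$ the action of $x_{i+1}\in C^{i,i+1}$. Condition (i) holds by
\eqref{eq:flags}, since $\ba+\eps_{j_1}>\dots>\ba+\eps_{j_m}$.

The algebra $C^{i,i+1}$ is generated by $x_{i+1}$, the power sums in
$x_1,\dots,x_i$, and the power sums in $x_{i+2},\dots,x_n$. The former power
sums lie in $C^i$, and the latter do so after adding a power of $x_{i+1}$.
Hence $C^{i,i+1}=C^i[x_{i+1}]$. By \eqref{eq:VE} and \eqref{eq:norm}, the
$\C[y]$-module
\[
\V N\cong C^{i,i+1}\otimes_{C^i}\C\,\langle1-m\rangle
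\]
is therefore generated by $1\otimes1$. So (ii) holds with $s=1-m$, and we get
\eqref{eq:E}.

For \eqref{eq:F} let $i>0$ and take $N=\bF\hM(\ba)$, $m=i$ and $y=x_i$. Now
$\ba-\eps_{h_1}>\dots>\ba-\eps_{h_m}$ and $C^{i-1,i}=C^i[x_i]$, so the lemma
applies again with $s=1-m$.
\end{proof}

\section{Harish-Chandra bimodules and the categorification of $V_\bd$}
\label{sec:main}

\subsection{The categories $\cA_i^\mu$}
The composition $\bd$ cuts $\{1,\dots,n\}$ into consecutive intervals of
lengths $d_1,\dots,d_r$. Let $S_\bd$ be the corresponding Young subgroup, and
let $\mu$ be a dominant integral weight whose stabiliser $W_\mu$ under the dot
action is $S_\bd$. The \emph{type} of $\ba\in\Lambda_i$ is the sequence $\bb$
in which $b_k$ counts the ones of $\ba$ in the $k$-th interval. Types label the
$W_\mu$-orbits on $\Lambda_i$, that is, the double cosets
$W_\mu\backslash W/W_{\omega_i}$.

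Call $\ba$ \emph{admissible} if $a_j\leq a_{j+1}$ for all $s_j\in W_\mu$. Each
orbit contains exactly one admissible sequence. It equals $w\omega_i$ for the
longest element $w$ of the double coset, because
$(w\omega_i)_j>(w\omega_i)_{j+1}$ implies that $s_jw$ is longer than $w$. The
definition in \cite[Section 4.1]{FKS} thus reads as follows: $\cA_i^\mu$ is the
full subcategory of all $M\in\gmod A_i$ which have a presentation
\begin{equation}\label{eq:pres}
Q'\to Q\to M\to0,
\end{equation}
where $Q$ and $Q'$ are sums of shifts of modules $e_\ba A_i$ with $\ba$
admissible. (Its ungraded counterpart is equivalent to a category of
Harish-Chandra bimodules by \cite{BG}; we shall not use this.) Put
$\cA^\mu=\bigoplus_{i=0}^n\cA_i^\mu$.

The abelian structure of $\cA_i^\mu$ has a standard description, going back to
\cite{Au}. Let $e\in A_i$ be the sum of the $e_\ba$ with $\ba$ admissible, and
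put
\[
\Pi M=Me\otimes_{eA_ie}eA_i\qquad\text{for }M\in\gmod A_i .
\]
The multiplication map $\Pi M\to M$ is bijective for the modules $Q$, $Q'$ in
\eqref{eq:pres}, hence for all $M\in\cA_i^\mu$ by right exactness. It follows
that $M\mapsto Me$ is an equivalence $\cA_i^\mu\to\gmod eA_ie$, with inverse
$\bullet\otimes_{eA_ie}eA_i$. In particular $\Pi:\gmod A_i\to\cA_i^\mu$ is
exact. Call a module $M$, graded or not, \emph{negligible} if $Me=0$, that is,
if it has no composition factor $L(\ba)$ with $\ba$ admissible. Then a complex
in $\cA_i^\mu$ is exact if and only if its homology in $\gmod A_i$ is
negligible, and $\Pi$ inverts every morphism with negligible kernel and
cokernel.

\begin{lemma}\label{lem:quot}
\begin{enumerate}[(a)]
\item The functors $\bE$ and $\bF$ restrict to exact endofunctors of $\cA^\mu$,
and $\bE\Pi\cong\Pi\bE$, $\bF\Pi\cong\Pi\bF$.
\item Up to isomorphism, $\oD(\bb):=\Pi\hM(\ba)$ depends only on the type $\bb$
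of $\ba$.
\item The classes $[\oD(\bb)]$ form a $\Z[q,q^{-1}]$-basis of the Grothendieck
group $[\cA^\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a module \emph{$j$-finite} if the root vector $f_j\in\gl_n$ of weight
$\eps_{j+1}-\eps_j$ acts on it locally nilpotently. This property passes to
subquotients and to tensor products with finite dimensional modules. If
$(a_j,a_{j+1})=(1,0)$ and $v\in M(\ba)$ is a highest weight vector, then $f_jv$
is a singular vector which spans its weight space. It gives an embedding,
unique up to a scalar,
\begin{equation}\label{eq:emb}
M(s_j\ba)\hookrightarrow M(\ba).
\end{equation}
The cokernel is generated by a vector killed by $f_j$, so it is $j$-finite, and
so is $L(\ba)$. Conversely, if $L(\ba)$ is $j$-finite, then $a_j>a_{j+1}$ by
$\mathfrak{sl}_2$-theory. Hence every $j$-finite module with $s_j\in W_\mu$ is
negligible, and every negligible simple module is of this kind. By (O3) and
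exactness, $\cE_i$ and $\cF_i$ therefore preserve negligible modules.

(a) We treat $\bE$; for $\bF$ exchange the two functors. If $\ba$ is admissible
and $\ba'$ is not, then
\[
\Hom(\cE_iP(\ba),L(\ba'))=\Hom(P(\ba),\cF_{i+1}L(\ba'))=0 .
\]
So all summands of the projective module $\cE_iP(\ba)$ have admissible labels.
Thus $\bE$ preserves presentations \eqref{eq:pres}, and hence $\cA^\mu$. It
also preserves complexes with negligible homology, so its restriction is exact.
Finally, $\Pi M\to M$ has negligible kernel and cokernel, and hence so does
$\bE\Pi M\to\bE M$. This gives $\bE\Pi M\cong\Pi\bE\Pi M\cong\Pi\bE M$.

(b) Being unique up to a scalar, \eqref{eq:emb} is a homogeneous map
$\hM(s_j\ba)\to\hM(\ba)$. It stays injective after applying $\V$, so its degree
is zero by \eqref{eq:norm}. For $s_j\in W_\mu$ its cokernel is negligible, and
so $\Pi\hM(s_j\ba)\cong\Pi\hM(\ba)$. These $s_j$ generate $W_\mu$.

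(c) The simple graded $eA_ie$-modules are the shifts of the $L(\ba)e$ with
$\ba$ admissible. By (O1), the classes of the $\hM(\ba)e$ with $\ba$ admissible
are related to them by a triangular matrix with powers of $q$ on the diagonal.
\end{proof}

\subsection{The categorification theorem}
Put $\bG(\cA^\mu)=\C(q)\otimes_{\Z[q,q^{-1}]}[\cA^\mu]$. We can now prove
\cite[Theorem 4.1]{FKS}, together with a formula for the isomorphism.

\begin{theorem}[Categorification Theorem]\label{thm:main}
Suppose that the stabiliser $W_\mu$ of a dominant integral weight $\mu$ is
isomorphic to $S_\bd$, for a composition $\bd$ of $n$. Then $\bE$, $\bF$,
$\bK^{\pm1}$ are exact endofunctors of $\cA^\mu$, they induce a $\Uq$-action on
$\bG(\cA^\mu)$, and
\[
\bG\Big(\bigoplus_{i=0}^n\cA_i^\mu\Big)\cong V_\bd
\]
as $\Uq$-modules. For $W_\mu=S_\bd$ an isomorphism is given by
$[\oD(\bb)]\mapsto u_\bb$.
\end{theorem}

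The mechanism of the proof is visible in a small case.

\begin{example}
Let $\bd=(2,1)$. Formula \eqref{eq:E} gives
\[
[\bE\hM(0,0,0)]=q^2[\hM(1,0,0)]+[\hM(0,1,0)]+q^{-2}[\hM(0,0,1)].
\]
The functor $\Pi$ identifies the first two Verma modules on the right, so
\[
[\bE\oD(0,0)]=q[2]\,[\oD(1,0)]+q^{-2}[\oD(0,1)].
\]
In $V_2\otimes V_1$ we have
$E(v^0\otimes v^0)=q[2]\,v^1\otimes v^0+v^0\otimes v^1
=q[2]\,u_{(1,0)}+q^{-2}u_{(0,1)}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $W_\mu=S_\bd$. The functors $\bE$ and $\bF$ are exact on
$\cA^\mu$ by Lemma~\ref{lem:quot}(a), and $\bK^{\pm1}$ are grading shifts. Let
$\ba\in\Lambda_i$ have type $\bb$, and apply $\Pi$ to \eqref{eq:E}. The zeros
of $\ba$ in the $k$-th interval are the $j_p$ with $p=z_{<k}+p'$ and
$1\leq p'\leq z_k$. For each of them $\ba+\eps_{j_p}$ has type $\bb+\eps_k$.
Since $n-i=z_{<k}+z_k+z_{>k}$, the corresponding exponent is
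$(z_{>k}-z_{<k})+(z_k+1-2p')$. Summing over $p'$ and using
Lemma~\ref{lem:quot}(a),(b), we get
\[
[\bE\oD(\bb)]=\sum_{k=1}^r q^{z_{>k}-z_{<k}}[z_k]\;[\oD(\bb+\eps_k)].
\]
The ones in the $k$-th interval are the $h_p$ with $p=b_{>k}+p'$ and
$1\leq p'\leq b_k$. Their exponents in \eqref{eq:F} are
$(b_{<k}-b_{>k})+(b_k+1-2p')$, so
\[
[\bF\oD(\bb)]=\sum_{k=1}^r q^{b_{<k}-b_{>k}}[b_k]\;[\oD(\bb-\eps_k)].
\]
Also $[\bK\oD(\bb)]=q^{2|\bb|-n}[\oD(\bb)]$. These are the formulas of
Lemma~\ref{lem:V}. By Lemma~\ref{lem:quot}(c), the assignment
$[\oD(\bb)]\mapsto u_\bb$ is thus an isomorphism of vector spaces which carries
the operators induced by $\bE$, $\bF$, $\bK$ to $E$, $F$, $K$. Consequently
these operators satisfy the relations of $\Uq$, and the map is an isomorphism
of modules.

In general $W_\mu=S_{\bd'}$ for some composition $\bd'$ of $n$. If this group
is only abstractly isomorphic to $S_\bd$, then $\bd'$ is a rearrangement of
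$\bd$, by the Krull-Schmidt theorem for finite groups. Then $V_{\bd'}$ and
$V_\bd$ have the same character, so they are isomorphic by complete
reducibility \cite[Chapter 2]{Ja2}.
\end{proof}

\subsection{The relations as isomorphisms of functors}
\label{sec:relations}
We finish by recovering the isomorphisms of functors in
\cite[Theorem 3.6(b)]{FKS}. Those involving $\bK$ are immediate from the
definitions. For the remaining one we quote two further results, which were
not needed above.

A \emph{projective functor} is a direct summand of tensoring with a finite
dimensional module. By \cite[Theorem 3.3]{BG}, each projective functor on
${}_\la\cO$ is a finite sum of indecomposable projective functors $\Theta$. For
such $\Theta$ the module $\Theta M(\la)$ is indecomposable projective and
determines $\Theta$ up to isomorphism. By \cite[Theorems 3.2 and 4.1]{GG}, an
indecomposable finite dimensional graded module over a finite dimensional
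graded algebra stays indecomposable when the grading is forgotten, and is
determined by the ungraded module up to isomorphism and shift.

\begin{corollary}
On $\gmod A_i$, and hence on every $\cA_i^\mu$, we have
\begin{align*}
\bE\bF&\cong\bF\bE\oplus\bigoplus_{p=1}^{2i-n}\Id\langle 2i-n+1-2p\rangle
&&\text{if }2i\geq n,\\
\bF\bE&\cong\bE\bF\oplus\bigoplus_{p=1}^{n-2i}\Id\langle n-2i+1-2p\rangle
&&\text{if }2i\leq n .
\end{align*}
\end{corollary}

\begin{proof}
Each side is given by a graded bimodule and lifts a projective functor. The
bimodule of an indecomposable projective functor is indecomposable. Indeed, in
a decomposition into two summands one of them would kill $M(\omega_i)$. Being
exact, it would kill all composition factors of $M(\omega_i)$, that is, all
simple modules in the block, and so it would vanish.

By Krull-Schmidt and the results just quoted, each side is therefore a sum of
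graded lifts $\Theta$ of indecomposable projective functors, and each $\Theta$
is determined by the module $\Theta\hM(\omega_i)$, which has the form
$e_\ba A_i\langle k\rangle$. The classes of the modules
$e_\ba A_i\langle k\rangle$ are linearly independent over $\Z$, since the
Cartan matrix of the block is invertible \cite[3.11]{Hu}. So it suffices that
the two sides send $\hM(\omega_i)$ to modules with the same class. This is
Theorem~\ref{thm:main} for $\bd=(1,\dots,1)$, where $\cA_i^\mu=\gmod A_i$.
\end{proof}

\begin{thebibliography}{BGS}

\bibitem[Au]{Au} M.~Auslander, \emph{Representation theory of Artin
algebras~I}, Comm. Algebra 1 (1974), 177--268.

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul
duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996),
473--527.

\bibitem[BFK]{BFK} J.~Bernstein, I.~Frenkel and M.~Khovanov, \emph{A
categorification of the Temperley-Lieb algebra and Schur quotients of
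$U(\mathfrak{sl}_2)$ via projective and Zuckerman functors}, Selecta Math. 5
(1999), 199--241.

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite
and infinite dimensional representations of semisimple Lie algebras},
Compositio Math. 41 (1980), 245--285.

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for
symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167
(2008), 245--298.

\bibitem[FKS]{FKS} I.~Frenkel, M.~Khovanov and C.~Stroppel, \emph{A
categorification of finite-dimensional irreducible representations of quantum
$sl(2)$ and their tensor products}, Selecta Math. 12 (2006), 379--431.
Numbering as in arXiv:math/0511467.

\bibitem[FSS]{FSS} I.~Frenkel, C.~Stroppel and J.~Sussan, \emph{Categorifying
fractional Euler characteristics, Jones-Wenzl projectors and $3j$-symbols},
Quantum Topol. 3 (2012), 181--253. Numbering as in arXiv:1007.4680.

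\bibitem[GG]{GG} R.~Gordon and E.~L.~Green, \emph{Graded Artin algebras},
J. Algebra 76 (1982), 111--137.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie
algebras in the BGG category $\cO$}, Grad. Stud. Math. 94, AMS, 2008.

\bibitem[Ja1]{Ja1} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher
Lie-Algebren}, Springer, 1983.

\bibitem[Ja2]{Ja2} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad.
Stud. Math. 6, AMS, 1996.

\bibitem[La]{La} A.~Lauda, \emph{A categorification of quantum $sl(2)$}, Adv.
Math. 225 (2010), 3327--3424.

\bibitem[Ma]{Ma} R.~Maksimau, \emph{Affine category $\cO$, Koszul duality and
Zuckerman functors}, arXiv:2007.11267.

\bibitem[MS]{MS} V.~Mazorchuk and C.~Stroppel, \emph{A combinatorial approach
to functorial quantum $\mathfrak{sl}_k$ knot invariants}, Amer. J. Math. 131
(2009), 1679--1713.

\bibitem[SS]{SS} A.~Sartori and C.~Stroppel, \emph{Categorification of tensor
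product representations of $\mathfrak{sl}_k$ and category $\cO$}, J. Algebra
428 (2015), 256--291.

\bibitem[So1]{So1} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und
Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990),
421--445.

\bibitem[So2]{So2} W.~Soergel, \emph{The combinatorics of Harish-Chandra
bimodules}, J. Reine Angew. Math. 429 (1992), 49--74.

\bibitem[St]{St} C.~Stroppel, \emph{Category $\cO$: gradings and translation
functors}, J. Algebra 268 (2003), 301--326.

\bibitem[We]{We} B.~Webster, \emph{Knot invariants and higher representation
theory}, Mem. Amer. Math. Soc. 250 (2017), no.~1191.

\bibitem[Wi]{Wi} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math.
Res. Not. (2011), 4555--4632.

\end{thebibliography}
\end{document}
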